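\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Lrad}{L^2_{\mathrm{rad}}}
\newcommand{\Leven}{L^2_{\mathrm{even}}}
\newcommand{\Lax}{L^2_{\mathrm{ax}}}
\newcommand{\Str}[1]{\norm{e^{it\Delta}#1}_{L^8_tL^4_x}}

\title[The optimal sharpened Strichartz estimate]{The optimal sharpened $L^8_tL^4_x$-Strichartz estimate for arbitrary initial data}
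\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that, for every $u\in L^2(\R)$, the deficit in the sharp $L^8_tL^4_x$-Strichartz estimate controls the squared distance from $u\otimes u\otimes u\otimes u$ to the functions that are rotationally symmetric about the diagonal of $\R^4$. The optimal constant is $5/8$. Up to symmetries, equality holds only for the Gaussian and the first Hermite function. This removes the evenness assumption from a recent estimate of Suzuki, and for even data it more than doubles his constant. We also determine, within a factor of two, the optimal constant in the stability estimate for the distance from $u$ to the Gaussians.
\end{abstract}
\maketitle

\section{Introduction}
Solutions of the free Schr\"odinger equation on the line satisfy the Strichartz estimate
\begin{equation}\label{eq:strichartz}
\Str{u}^8\le\frac14\norm{u}_{L^2(\R)}^8 .
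\end{equation}
Equality holds precisely on the set of Gaussians
\[
G\coloneqq\{\,C\exp(Ax^2+Bx): A,B,C\in\C,\ \Real A<0\,\};
\]
see Carneiro \cite{Car} and Bennett, Bez, Carbery, and Hundertmark \cite{BBCH}, who built on Foschi \cite{Fos} and Hundertmark and Zharnitsky \cite{HZ}.

Gon\c{c}alves \cite{Gon} sharpened the two-dimensional $L^4$-Strichartz estimate for radial data, using the distance from a tensor power of the datum to the space $\Lrad$ of radial functions. He conjectured two one-dimensional analogues on the space $\Leven$ of functions that are even in each variable. The $L^6$ case was settled by Gon\c{c}alves and Zagier \cite{GZ}, and the $L^8_tL^4_x$ case by Suzuki \cite{Suz}. All distances and unlabelled norms below are those of $L^2$.

\begin{theorem}[{\cite[Theorem 1.2 and Corollary 1.3]{Suz}}]\label{thm:suzuki}
Let $\beta=(17-\sqrt{97})/32\approx0.2235$. For $f\in\Leven(\R^4)$, the function $U(x_1,x_2,t)\coloneqq(e^{it\Delta}f)(x_1,x_2,x_1,x_2)$ satisfies
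\[
\norm{U}_{L^2(\R^3)}^2\le\frac14\bigl(\norm{f}^2-\beta\dist(f,\Lrad(\R^4))^2\bigr),
\]
and $\beta$ is optimal here. In particular, every even $u\in L^2(\R)$ satisfies
\begin{equation}\label{eq:even}
\Str{u}^8\le\frac14\bigl(\norm{u}^8-\beta\dist(u^{\otimes4},\Lrad(\R^4))^2\bigr).
\end{equation}
\end{theorem}

Without evenness, a translated Gaussian violates \eqref{eq:even}. The radial functions must therefore be replaced by the larger space
\[
\Lax(\R^k)\coloneqq\{\,f\in L^2(\R^k): f \text{ depends only on } x_1+\dots+x_k \text{ and } \abs{x}^2\,\},
\]
which contains the tensor powers of all Gaussians. It consists of the functions that are rotationally symmetric about the axis $\one=(1,\dots,1)$. Our main result is the sharpened estimate for all initial data, with the optimal constant and all cases of equality.

\begin{theorem}\label{thm:main}
For every $u\in L^2(\R)$ we have
\begin{equation}\label{eq:main}
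\Str{u}^8\le\frac14\Bigl(\norm{u}^8-\frac58\dist(u^{\otimes4},\Lax(\R^4))^2\Bigr).
\end{equation}
The constant $5/8$ is optimal. Equality holds if and only if $u\in G$ or
\begin{equation}\label{eq:hermite}
u(x)=C(x-x_0)\exp\bigl(A(x-x_0)^2+i\xi x\bigr)
\end{equation}
for some $A,C\in\C$ with $\Real A<0$ and $x_0,\xi\in\R$.
\end{theorem}

Optimality in Theorem \ref{thm:suzuki} refers to a linear space of functions $f$, whereas optimality in Theorem \ref{thm:main} refers to the initial data themselves. The two notions differ: if $u^{\otimes4}$ is replaced by an arbitrary symmetric function, the best constant drops to $5/12$ (Proposition \ref{prop:linear}). Thus \eqref{eq:main} is not a spectral gap inequality. We obtain it from three quadratic inequalities which use the product structure of $u^{\otimes4}$. Functions of the form \eqref{eq:hermite} have appeared before as the extremizers of the $L^6$ estimate among odd data \cite{GZ}.

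Theorem \ref{thm:main} improves \eqref{eq:even} in its original setting as well.

\begin{corollary}\label{cor:even}
The inequality \eqref{eq:even} holds for every even $u\in L^2(\R)$ with $\beta=105/208\approx0.5048$.
\end{corollary}

It also gives stability in the usual sense.

\begin{corollary}\label{cor:stability}
Let $c_*$ be the largest constant such that
\begin{equation}\label{eq:stability}
\Str{u}^8\le\frac14\bigl(\norm{u}^8-c_*\norm{u}^6\dist(u,G)^2\bigr)
\end{equation}
for every $u\in L^2(\R)$. Then
\[
0.454<\frac5{11}\le c_*\le\frac7{16}\Bigl(1-\frac{3\sqrt3}{4e}\Bigr)^{-1}<0.838 .
\]
\end{corollary}

We do not determine $c_*$ exactly. For non-negative $u$, Gon\c{c}alves, Negro, and Oliveira e Silva \cite[Theorem 1.4]{GNO} proved
\[
\norm{u}^2-\sqrt2\,\Str{u}^2\ge c\dist(u,G)^2
\]
with $c=9/33554504$. Corollary \ref{cor:stability} gives this with $c=5/44$ for all complex $u$.

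The positivity of $c_*$ can also be read off from recent work on testing Gaussian quantum states. By \eqref{eq:norm}, the quantity $4\Str{u}^8$ for $\norm u=1$ is the acceptance probability of the four-copy test of Bri\"et, Castro-Silva, Walter, and Witteveen \cite{BCWW}, who prove its robustness in any number of modes; see also \cite{IOPTZ,Yag}. What Corollary \ref{cor:stability} adds is a constant within a factor of two of the optimal one. The positivity \eqref{eq:swap} of a transposition on product functions is used in \cite{BCWW}, and the spectrum of a transposition compressed by a rotation average is studied in \cite{IOPTZ}. Our induction on the number of variables in Section \ref{sec:corollaries} is modelled on the analysis of the Kac walk by Carlen, Carvalho, and Loss \cite{CCL}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} sets up coordinates and special functions. Section \ref{sec:sufficient} reduces \eqref{eq:main} to a sequence of finite-dimensional inequalities. Section \ref{sec:proof} verifies them and identifies the cases of equality. The corollaries are proved in Section \ref{sec:corollaries}.

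\section{Preliminaries}\label{sec:prelim}
\subsection{Rotations about the diagonal}
Consider the unit vectors
\[
v_1=\frac{(1,-1,-1)}{\sqrt3},\quad v_2=\frac{(-1,1,-1)}{\sqrt3},\quad v_3=\frac{(-1,-1,1)}{\sqrt3},\quad v_4=\frac{(1,1,1)}{\sqrt3}.
\]
We define orthonormal coordinates $(s,y)\in\R\times\R^3$ on $\R^4$ by
\[
x_i=\tfrac12(s+\sqrt3\,v_i\cdot y),\qquad 1\le i\le4,
\]
and write $y=r\omega$ with $r\ge0$, $\omega\in\Sph^2$. A permutation of the $x_i$ fixes $s$ and permutes the $v_i$. Thus $S_4$ acts on $y$ as the symmetry group of a tetrahedron, and the subgroup $S_3$ fixing $x_4$ permutes the standard basis $e_1,e_2,e_3$.

Let $f_\ell$ denote the component of $f\in L^2(\R^4)$ which is a spherical harmonic of degree $\ell\in\N=\{0,1,\dots\}$ in $\omega$. Then
\begin{equation}\label{eq:dist}
\dist(f,\Lax(\R^4))^2=\sum_{\ell\ge1}\norm{f_\ell}^2 .
\end{equation}

For $v\in\Sph^2$, let $\Rot_v$ be the average over the rotations of $y$ about $v$. These are the rotations of $\R^4$ fixing the plane $V=\{y\in\R v\}$. For Schwartz functions $f$, the identity of Hundertmark and Zharnitsky \cite{HZ} (see also \cite[Proposition 3.1]{Suz}) reads
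\[
\int_\R\int_V\abs{e^{it\Delta}f}^2\,d\mathcal H^2\,dt=\frac12\norm{\Rot_vf}^2,
\]
where $\mathcal H^2$ is the area measure. For $v=e_3$ and $v=v_3$ it becomes
\begin{align}
\int_{\R^3}\abs{e^{it\Delta}f(x,x,x',x')}^2\,dx\,dx'\,dt&=\frac14\norm{\Rot_{e_3}f}^2,\label{eq:trace1}\\
\int_{\R^3}\abs{e^{it\Delta}f(x,x,x',x)}^2\,dx\,dx'\,dt&=\frac1{2\sqrt3}\norm{\Rot_{v_3}f}^2.\label{eq:trace2}
\end{align}
By density, every $u\in L^2(\R)$ satisfies
\begin{equation}\label{eq:norm}
4\Str{u}^8=\norm{\Rot_{e_3}u^{\otimes4}}^2 .
\end{equation}

\subsection{Gegenbauer polynomials}
For $m\ge0$, let $R_j^{(m)}\coloneqq P_j^{(m,m)}/P_j^{(m,m)}(1)$ be the normalized Gegenbauer polynomials. The case $m=0$ gives the Legendre polynomials $P_j$. We use the following standard facts; see \cite[Chapter 18]{DLMF}. We have $R_0=1$, $R_1=x$, and
\begin{equation}\label{eq:recurrence}
R_{j+1}-xR_j=-\frac{j}{j+2m+1}(R_{j-1}-xR_j).
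\end{equation}
The polynomial $K=R_j^{(m)}$ satisfies $K'=K'(1)R_{j-1}^{(m+1)}$ and
\begin{equation}\label{eq:ode}
(1-x^2)K''=(2m+2)\bigl(xK'-K'(1)K\bigr).
\end{equation}
If $2m\in\N$, then $K(v\cdot\omega)$ is the zonal harmonic of degree $j$ on $\Sph^{2m+2}$ with pole $v$, and
\begin{equation}\label{eq:zonal}
\int K(v\cdot\omega)K(v'\cdot\omega)\,d\omega=K(v\cdot v')\int K(v\cdot\omega)^2\,d\omega .
\end{equation}
Bernstein's inequality \cite[(18.14.7)]{DLMF} states that
\begin{equation}\label{eq:bernstein}
\sqrt{1-x^2}\,P_\ell(x)^2\le\frac{2}{\pi(\ell+1/2)},\qquad \abs x\le1.
\end{equation}

The quantity $R_j^2-2xR_jR_{j+1}+R_{j+1}^2$ is non-increasing in $j$. Indeed, its values at $j$ and $j-1$ are $(1-x^2)R_j^2+(R_{j\pm1}-xR_j)^2$, and \eqref{eq:recurrence} compares these. Hence
\begin{equation}\label{eq:energy}
R_i^2\le R_j^2+\frac{(R_{j+1}-xR_j)^2}{1-x^2},\qquad i\ge j,\quad\abs x<1.
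\end{equation}

\subsection{Spherical harmonics with tetrahedral symmetry}\label{sec:harmonics}
Put $w_1=(-1,-1,2)/\sqrt6$ and $w_2=(1,-1,0)/\sqrt2$, and write
\[
\omega=v_4\cos\theta+(w_1\cos\varphi+w_2\sin\varphi)\sin\theta .
\]
Both $e_3$ and $v_3$ lie on the meridian $\varphi=0$, with $\cos\theta=1/\sqrt3$ and $\cos\theta=-1/3$, respectively. Set $Q_{\ell,0}=P_\ell$ and
\[
Q_{\ell,m}(x)=\Bigl(2\frac{(\ell-m)!}{(\ell+m)!}\Bigr)^{1/2}(1-x^2)^{m/2}\frac{d^m}{dx^m}P_\ell(x),\qquad 1\le m\le\ell .
\]
We give $\Sph^2$ its probability measure. The $S_3$-invariant harmonics of degree $\ell$ then have the orthonormal basis
\[
Y_{\ell,m}=\sqrt{2\ell+1}\,Q_{\ell,m}(\cos\theta)\cos m\varphi,\qquad m\in3\N,\quad m\le\ell .
\]
For fixed $\ell$, we identify $h=\sum_mc_mY_{\ell,m}$ with the vector $c=(c_0,c_3,c_6,\dots)$, whose entries with $m>\ell$ are zero. We call $c$ \emph{admissible} if $h$ is $S_4$-invariant.

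The basic invariants of $S_4$ on $\R^3$ have degrees $2,3,4$. So the dimension of the space of admissible vectors is the coefficient of $t^\ell$ in $(1-t^3)^{-1}(1-t^4)^{-1}$. It is $0$ for $\ell=1,2,5$ and $1$ for $\ell=3,4,8$.

Let $Z_v(\omega)=\sqrt{2\ell+1}P_\ell(v\cdot\omega)$. Then $\ip{h}{Z_v}=h(v)/\sqrt{2\ell+1}$ and $\ip{Z_v}{Z_{v'}}=P_\ell(v\cdot v')$. Let $a$, $b$, $d$ be the vectors of
\[
\frac13\sum_{i=1}^3Z_{e_i},\qquad\frac13\sum_{i=1}^3Z_{v_i},\qquad\frac14\sum_{i=1}^4Z_{v_i},
\]
respectively; we suppress their dependence on $\ell$. We obtain
\begin{gather}
a_m=Q_{\ell,m}(1/\sqrt3),\qquad b_m=Q_{\ell,m}(-1/3),\label{eq:ab}\\
\lambda_\ell\coloneqq\abs a^2=\frac{1+2P_\ell(0)}3,\qquad\abs b^2=\frac{1+2b_0}3,\qquad\abs d^2=\frac{1+3b_0}4 .\label{eq:lengths}
\end{gather}
An $S_4$-invariant function takes the same value at all the $v_i$, and the same value at $\pm e_3$. Hence every admissible $c$ satisfies
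\begin{equation}\label{eq:constraint}
b\cdot c=d\cdot c=c_0,\qquad\text{and}\qquad a\cdot c=0\ \text{ if $\ell$ is odd}.
\end{equation}
The vector $d$ is always admissible, and $a$ is admissible when $\ell$ is even.

A symmetric $f\in L^2(\R^4)$ has an expansion $f=\sum_{\ell,m}c^\ell_m(s,r)Y_{\ell,m}(\omega)$ with $c^\ell(s,r)$ admissible. Writing $\int$ for integration against $4\pi r^2\,dr\,ds$, we have
\begin{equation}\label{eq:expansion}
\norm{f_\ell}^2=\int\abs{c^\ell}^2,\qquad\norm{\Rot_{e_3}f}^2=\norm{f_0}^2+\sum_{\ell\ge3}\int\abs{a\cdot c^\ell}^2 .
\end{equation}

\section{A sufficient condition for Theorem \ref{thm:main}}\label{sec:sufficient}
We first record what symmetry alone gives. This is the analogue of Theorem \ref{thm:suzuki} without evenness. Its constant is the spectral gap of the three-particle Kac walk \cite{CCL}, which also drives the argument of \cite{BCWW}.

\begin{proposition}\label{prop:linear}
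Let $f\in L^2(\R^4)$ be symmetric, and define $U$ as in Theorem \ref{thm:suzuki}. Then
\[
\norm{U}_{L^2(\R^3)}^2\le\frac14\Bigl(\norm f^2-\frac5{12}\dist(f,\Lax(\R^4))^2\Bigr),
\]
and $5/12$ is optimal.
\end{proposition}
\begin{proof}
The maximum of $\abs{a\cdot c}^2$ over admissible unit vectors is $0$ for odd $\ell$ and $\lambda_\ell$ for even $\ell\ge4$. Since $P_{2j}(0)=(-1/4)^j\binom{2j}j$, the largest of these values is $\lambda_4=7/12$. Now use \eqref{eq:dist}, \eqref{eq:trace1}, and \eqref{eq:expansion}.
\end{proof}

To reach $5/8$ we must lower $7/12$ to $3/8$. The degrees with $\lambda_\ell>3/8$ are multiples of $4$. We will show that a tensor power with mass in these degrees must have enough mass in the others.

For a vector $c$, let $c'=(0,0,c_6,c_9,\dots)$. Define
\begin{align*}
\kappa_\ell&\coloneqq R^{(3)}_{\ell-3}(-1/3)&&(\ell\ge3),\\
\eta_\ell&\coloneqq-\tfrac{11}3R^{(6)}_{\ell-6}(-1/3)-12R^{(5)}_{\ell-5}(-1/3)&&(\ell\ge6),
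\end{align*}
and put $\eta_\ell=0$ for $\ell<6$.

\begin{proposition}\label{prop:product}
Let $u\in L^2(\R)$. The coefficients of $f=u^{\otimes4}$ satisfy
\begin{gather}
\sum_{\ell\ge3}\kappa_\ell\int\abs{c^\ell_3}^2\ge0,\label{eq:P1}\\
\sum_{\ell\ge6}\eta_\ell\int\abs{c^\ell_6}^2\ge0,\label{eq:P2}\\
\sum_{\ell\ge6}\int\Bigl(\frac2{\sqrt3}\abs{b'\cdot c^\ell}^2-(-1)^\ell\abs{a'\cdot c^\ell}^2\Bigr)\ge0.\label{eq:P3}
\end{gather}
\end{proposition}
\begin{proof}
Write $y=qv_4+z_1w_1+z_2w_2$ and $\rho=\abs z$. Then
\[
z_1=\frac{2x_3-x_1-x_2}{\sqrt6},\qquad z_2=\frac{x_1-x_2}{\sqrt2},
\]
and $(s,q)$ is an orthogonal transform of $(X,x_4)$, where $X=(x_1+x_2+x_3)/\sqrt3$. Expanding in the angle $\varphi$ of $z$, we get
\[
u^{\otimes3}=\sum_{m\in3\N}\psi_m,\qquad\psi_m=\phi_m(X,\rho)\rho^m\cos m\varphi,\qquad\psi_m\otimes u=\sum_{\ell\ge m}c^\ell_mY_{\ell,m}.
\]
Now $Y_{\ell,m}$ is a multiple of $(\rho/r)^mR^{(m)}_{\ell-m}(q/r)\cos m\varphi$. For $m>0$ it follows that
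\begin{equation}\label{eq:Phi}
\Phi(s,q,\rho)\coloneqq\phi_m(X,\rho)u(x_4)=\sum_{\ell\ge m}\Phi_\ell(s,r)R^{(m)}_{\ell-m}(q/r),\qquad r^2=q^2+\rho^2 .
\end{equation}
This sum is orthogonal in $L^2(\rho^{2m+1}\,d\rho\,dq\,ds)$, and its $\ell$-th term has squared norm $\pi^{-1}\int\abs{c^\ell_m}^2$.

To prove \eqref{eq:P1} and \eqref{eq:P2}, we adjoin new variables $\zeta=(z_3,\dots,z_n)$, so that $z\in\R^n$ and $y=(q,z)\in\R^{n+1}$. Let $T$ be the transposition of $x_3$ and $x_4$. It fixes $s$ and acts on $\R^{n+1}$ as the reflection exchanging $v_3$ and $v_4$. Every $L^2$ function of the form $F=\Psi(x_1,x_2,x_3,\zeta)u(x_4)$ satisfies
\begin{equation}\label{eq:swap}
\ip{F}{F\circ T}=\int\Bigl\lvert\int\Psi(x_1,x_2,x_3,\zeta)\overline{u(x_3)}\,dx_3\Bigr\rvert^2dx_1\,dx_2\,d\zeta\ge0 .
\end{equation}

\emph{Proof of \eqref{eq:P1}.}
Take $m=3$, $n=8$, and $F=\Phi(s,q,\abs z)$. Polar coordinates in $\R^8$ produce the weight $\rho^7$. Thus $F\in L^2$, and \eqref{eq:Phi} is its expansion in zonal harmonics on $\Sph^8$ with pole $v_4$. By \eqref{eq:zonal} and $v_3\cdot v_4=-1/3$, the number $\ip F{F\circ T}$ is a positive multiple of the sum in \eqref{eq:P1}.

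\emph{Proof of \eqref{eq:P2}.}
Take $m=6$, $n=12$, and $F=z_1\Phi(s,q,\abs z)$. This produces the weight $\rho^{13}$, as required. Let $K=R^{(5)}_{\ell-5}$ and $v(t)=v_4\cos t+w_1\sin t$. The angular part of the $\ell$-th term of $F$ is a multiple of
\[
H(\omega)=(w_1\cdot\omega)K'(v_4\cdot\omega)=\partial_tK(v(t)\cdot\omega)\big|_{t=0},
\]
which is a harmonic of degree $\ell-5$ on $\Sph^{12}$. We have $Tv(t)=v(\gamma-t)$ with $\gamma=\arccos(-1/3)$. Differentiating \eqref{eq:zonal} in both poles and using \eqref{eq:ode}, we find
\[
\frac{\ip H{H\circ T}}{\norm H^2}
=\frac{\partial_t\partial_{t'}K(\cos(\gamma-t-t'))}{\partial_t\partial_{t'}K(\cos(t-t'))}\bigg|_{t=t'=0}
=\frac{(1-x^2)K''-xK'}{K'(1)}\bigg|_{x=-1/3}=\eta_\ell .
\]
So \eqref{eq:P2} also follows from \eqref{eq:swap}.

\emph{Proof of \eqref{eq:P3}.}
We return to $\R^4$. Let $F=\psi\otimes u$, first with $\psi$ and $u$ Schwartz, and write $\psi^t=e^{it\Delta}\psi$, $u^t=e^{it\Delta}u$. The map $y\mapsto-y$ multiplies $F_\ell$ by $(-1)^\ell$ and sends $(x,x,x',x')$ to $(x',x',x,x)$. The polarized form of \eqref{eq:trace1}, the Cauchy--Schwarz inequality, and \eqref{eq:trace2} give
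\begin{align*}
\frac14\sum_\ell(-1)^\ell\norm{\Rot_{e_3}F_\ell}^2
&=\int_{\R^3}\psi^t(x,x,x')\overline{u^t(x)}\cdot\overline{\psi^t(x',x',x)}u^t(x')\,dx\,dx'\,dt\\
&\le\int_{\R^3}\abs{\psi^t(x,x,x')u^t(x)}^2\,dx\,dx'\,dt=\frac1{2\sqrt3}\norm{\Rot_{v_3}F}^2 .
\end{align*}
By density, the resulting inequality holds for all $\psi\in L^2(\R^3)$ and $u\in L^2(\R)$. The choice $\psi=\sum_{m\ge6}\psi_m$ gives \eqref{eq:P3}.
\end{proof}

We add \eqref{eq:P1}, \eqref{eq:P2}, and \eqref{eq:P3} to \eqref{eq:expansion} with the weights $27/32$, $1/5$, and $1/2$. Since $1/\sqrt3<7/12$, we obtain from \eqref{eq:norm} that
\begin{equation}\label{eq:reduction}
4\Str u^8\le\norm{f_0}^2+\sum_{\ell\ge3}\int B_\ell(c^\ell),
\end{equation}
where
\[
B_\ell(c)\coloneqq\abs{a\cdot c}^2-\frac{(-1)^\ell}2\abs{a'\cdot c}^2+\frac7{12}\abs{b'\cdot c}^2+\frac{27}{32}\kappa_\ell\abs{c_3}^2+\frac15\eta_\ell\abs{c_6}^2 .
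\]
By \eqref{eq:dist}, the inequality \eqref{eq:main} follows if $B_\ell(c)\le\frac38\abs c^2$ for all admissible $c$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The remaining estimate is the following.

\begin{theorem}\label{thm:forms}
Let $c$ be an admissible unit vector of degree $\ell$. Then $B_\ell(c)=3/8$ if $\ell\in\{3,4\}$, and $B_\ell(c)<3/8$ if $\ell\ge6$.
\end{theorem}

We deduce Theorem \ref{thm:main} from it before giving its proof.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality follows from \eqref{eq:reduction} and Theorem \ref{thm:forms}.

Suppose that equality holds for some $u\ne0$. Then $f_\ell=0$ for $\ell\ge6$, so $u^{\otimes3}=\psi_0+\psi_3$. The function $h=e^{\Delta}u$ extends to a non-zero entire function of order at most $2$. The heat flow commutes with rotations, so $h^{\otimes3}$ also contains only the angular frequencies $0,\pm3$ about $(1,1,1)$. Let $\epsilon=e^{2\pi i/3}$ and consider
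\[
\prod_{j=1}^3h(\epsilon^jz+\epsilon^{-j}z')=\sum_{n,n'\in\N}h_{n,n'}z^n(z')^{n'} .
\]
For $z'=\bar z$, this is the restriction of $h^{\otimes3}$ to the plane $x_1+x_2+x_3=0$, on which the rotations act by $z\mapsto e^{it}z$. Hence $h_{n,n'}=0$ for $\abs{n-n'}>3$. Setting $z'=0$, we see that $h(z)h(\epsilon z)h(\epsilon^2z)$ is a non-zero polynomial of degree at most $3$. Thus $h$ has at most one zero, counted with multiplicity.

By Hadamard's theorem and $h\in L^2(\R)$, the function $h$ is a Gaussian times a polynomial of degree at most $1$. Taking Fourier transforms shows that the same holds for $u$. Translations, $L^2$-dilations, and multiplication by $e^{i(tx^2+\xi x)}$ act on $u^{\otimes4}$ through $(s,r)$ only, so they preserve both sides of \eqref{eq:main}. It therefore remains to examine
\[
u(x)=(C_0+C_1x)g_0(x),\qquad g_0(x)=(2\pi)^{-1/4}e^{-x^2/4}.
\]
With $S=C_0+C_1s/2$, we have
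\[
\prod_{i=1}^4(C_0+C_1x_i)=S^4-\frac{C_1^2S^2}2r^2+C_1^3Sy_1y_2y_3+\frac{C_1^4}{16}\Bigl(2\sum_iy_i^4-r^4\Bigr).
\]
Hence $f=f_0+f_3+f_4$, where
\[
f_3=C_1^3Sy_1y_2y_3\,g_0^{\otimes4},\qquad f_4=\frac{C_1^4}8\Bigl(\sum_iy_i^4-\frac35r^4\Bigr)g_0^{\otimes4}.
\]
The standard Gaussian moments give
\begin{equation}\label{eq:weights}
\norm{f_3}^2=\abs{C_0}^2\abs{C_1}^6+\frac14\abs{C_1}^8,\qquad\norm{f_4}^2=\frac9{20}\abs{C_1}^8 .
\end{equation}
By \eqref{eq:expansion}, $4\Str u^8=\norm{f_0}^2+\frac7{12}\norm{f_4}^2$. So four times the difference of the two sides of \eqref{eq:main} is
\[
\frac38\norm{f_3}^2-\frac5{24}\norm{f_4}^2=\frac38\abs{C_0}^2\abs{C_1}^6 .
\]
This vanishes exactly when $C_1=0$ or $C_0=0$, which are the two stated cases. When $C_0=0\ne C_1$, the distance in \eqref{eq:main} is positive. Hence $5/8$ is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Real and imaginary parts of admissible vectors are admissible, so we may assume that $c$ is real.

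\emph{Step 1: the sequences $\kappa_\ell$ and $\eta_\ell$.}
The recurrence \eqref{eq:recurrence} gives
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccccccc}
\ell&3&4&6&7&8&9&10&11\\\hline
\kappa_\ell&1&-\frac13&\frac2{27}&-\frac{13}{405}&-\frac1{81}&\frac{14}{729}&-\frac8{2187}&-\frac{17}{2187}\\
\eta_\ell&0&0&\frac13&\frac79&-\frac{13}{21}&\frac{101}{567}&\frac{125}{1701}&-\frac{53}{567}
\end{array}
\]
together with $\eta_{12}\approx0.0214$ and $\eta_{13}\approx0.0256$. At $x=-1/3$ it also gives
\begin{gather*}
(R_9^{(3)},R_{10}^{(3)})\approx(0.005924,\,0.001287),\qquad(R_8^{(6)},R_9^{(6)})\approx(-0.000457,\,0.001198),\\
(R_9^{(5)},R_{10}^{(5)})\approx(0.001981,\,-0.000356).
\end{gather*}
By \eqref{eq:energy}, from these indices on, the three sequences are bounded in modulus by $0.007$, $0.0013$, and $0.0021$, respectively. Therefore $\abs{\kappa_\ell}\le0.007$ and $\abs{\eta_\ell}\le0.03$ for $\ell\ge12$, and so
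\begin{equation}\label{eq:small}
\frac{27}{32}\kappa_\ell c_3^2+\frac15\eta_\ell c_6^2<\frac1{120},\qquad\ell\ge12 .
\end{equation}

\emph{Step 2: $\ell=3,4,8$.}
Here $c$ is unique up to sign. For $\ell=3$, we have $c=d/\abs d$ and $b_0=11/27$. Then \eqref{eq:lengths} and \eqref{eq:constraint} give $c_0^2=\abs d^2=5/9$, so
\[
B_3(c)=\frac{27}{32}\cdot\frac49=\frac38 .
\]
For $\ell=4$, we have $c=a/\abs a$ and $a_0=-7/18$. Thus $c_0^2=7/27$ and
\[
B_4(c)=\frac7{12}-\frac9{32}\cdot\frac{20}{27}=\frac38 .
\]
For $\ell=8$, we have $c=a/\abs a$, $\lambda_8=33/64$, $a_0=11/72$, and
\[
Q_{8,6}(x)^2=\tfrac{429}{2048}(1-x^2)^6(15x^2-1)^2 .
\]
Hence $a_6^2=143/486$, $b_6^2<0.046$, $c_6^2=416/729$, and $c_3^2=280/729$. This gives
\[
B_8(c)=\frac{33}{64}-\frac1{96}\cdot\frac{280}{729}+\frac{416}{729}\Bigl(\frac7{12}b_6^2-\frac{143}{972}-\frac{13}{105}\Bigr)<0.373 .
\]

\emph{Step 3: odd $\ell\ge7$, and $\ell=6,10,14$.}
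By \eqref{eq:constraint}, $b'\cdot c=(1-b_0)c_0-b_3c_3$. Consequently
\[
b'\cdot c=p\cdot c,\qquad p\coloneqq\tfrac34b'+\tfrac14(1-b_0,-b_3,0,0,\dots).
\]
By \eqref{eq:lengths}, in every degree we have
\begin{equation}\label{eq:p}
\abs p^2=\tfrac14(1+b_0-2b_0^2-2b_3^2)\le\tfrac9{32},\qquad\text{so}\qquad\tfrac7{12}(b'\cdot c)^2\le\tfrac{21}{128}.
\end{equation}
If $\ell$ is odd, then $a\cdot c=0$ and $\abs{a'-a/2}^2=\lambda_\ell/4=1/12$. Thus $(a'\cdot c)^2\le1/12$, and Step 1 gives
\[
B_\ell(c)\le\frac1{24}+\frac{21}{128}+\frac7{45}<0.362 .
\]
If $\ell$ is even, then
\[
B_\ell(c)\le\lambda_\ell+\tfrac{21}{128}+\max\bigl\{0,\tfrac{27}{32}\kappa_\ell,\tfrac15\eta_\ell\bigr\}.
\]
Since $\lambda_6=1/8$, $\lambda_{10}<0.170$, and $\lambda_{14}<0.194$, this is less than $0.37$ for $\ell=6,10,14$.

\emph{Step 4: a criterion for the remaining even degrees.}
Let $\ell\ge12$ be even, and put $\tau=3/8-1/120=11/30$. By \eqref{eq:small}, it is enough to show that
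\begin{equation}\label{eq:goal}
(a\cdot c)^2+\frac7{12}(p\cdot c)^2\le c\cdot Mc,\qquad M\coloneqq\tau I+\frac12a'(a')^{\mathsf T}.
\end{equation}
This holds for all $c$ provided that the Gram matrix of $a$ and $\sqrt{7/12}\,p$, taken with respect to $M^{-1}$, is at most the identity. Put
\[
\sigma=a_0^2+a_3^2,\qquad g=a_0(1-b_0)-a_3b_3,\qquad\mu=\Bigl(\tau+\frac{\lambda_\ell-\sigma}2\Bigr)^{-1}.
\]
Then $\abs{a'}^2=\lambda_\ell-\sigma$ and $M^{-1}a=(a-a')/\tau+\mu a'$. Since $a$ is admissible, we also have $a'\cdot b'=g$. Together with \eqref{eq:p}, this yields
\begin{gather*}
a\cdot M^{-1}a=\frac\sigma\tau+(\lambda_\ell-\sigma)\mu,\qquad p\cdot M^{-1}a=g\Bigl(\frac1{4\tau}+\frac{3\mu}4\Bigr),\\
\frac7{12}\,p\cdot M^{-1}p\le\frac{21}{128\tau}=\frac{315}{704}.
\end{gather*}
As $\frac7{12}(1-\frac{315}{704})^{-1}<1.06$, the inequality \eqref{eq:goal} follows from
\begin{equation}\label{eq:Theta}
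\Theta\coloneqq\frac\sigma\tau+(\lambda_\ell-\sigma)\mu+1.06\,g^2\Bigl(\frac1{4\tau}+\frac{3\mu}4\Bigr)^2\le1 .
\end{equation}
Table \ref{table} verifies \eqref{eq:Theta} for $\ell=12$ and for even $\ell$ with $16\le\ell\le38$. Its entries come from \eqref{eq:recurrence}, \eqref{eq:ab}, \eqref{eq:lengths}, and
\[
Q_{\ell,3}(x)=\Bigl(\frac{(\ell+3)!}{1152\,(\ell-3)!}\Bigr)^{1/2}(1-x^2)^{3/2}R^{(3)}_{\ell-3}(x).
\]

\begin{table}[ht]
\centering
$\begin{array}{c|rrrrr|c}
\ell&\lambda_\ell&a_0&a_3&b_0&b_3&\Theta<\\\hline
12&0.4837&0.0382&0.3309&-0.1033&0.2777&0.99\\
16&0.4643&-0.1611&-0.1605&0.1581&0.2010&0.91\\
18&0.2097&-0.0791&0.2859&-0.1910&-0.0218&0.58\\
20&0.4508&0.1947&-0.0279&0.1405&-0.1474&0.94\\
22&0.2212&-0.0523&-0.2412&-0.0354&0.2368&0.53\\
24&0.4408&-0.1446&0.1739&-0.0757&-0.2163&0.90\\
26&0.2300&0.1410&0.1137&0.1459&0.1041&0.59\\
28&0.4330&0.0434&-0.2321&-0.1487&0.0447&0.85\\
30&0.2370&-0.1594&0.0404&0.0875&-0.1639&0.63\\
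32&0.4266&0.0624&0.1915&0.0073&0.2043&0.81\\
34&0.2428&0.1095&-0.1597&-0.0933&-0.1537&0.60\\
36&0.4214&-0.1299&-0.0786&0.1342&0.0392&0.82\\
38&0.2476&-0.0193&0.2014&-0.1150&0.0862&0.57
\end{array}$
\medskip
\caption{The data for \eqref{eq:Theta}, rounded to four decimals.}\label{table}
\end{table}

\emph{Step 5: even $\ell\ge40$.}
Let $L=\ell+1/2$. By \eqref{eq:bernstein},
\[
\lambda_\ell\le0.417,\qquad\abs{a_0}\le0.139,\qquad\abs{b_0}\le0.130 .
\]
By the associated Legendre equation, $\chi(\theta)=\sqrt{\sin\theta}\,Q_{\ell,3}(\cos\theta)$ solves
\[
\chi''+W\chi=0,\qquad W=L^2-\frac{35}{4\sin^2\theta}.
\]
Thus $(W\chi^2+(\chi')^2)'=W'\chi^2\ge0$ on $(0,\pi/2]$. Put $\Lambda=\ell(\ell+1)$. The Legendre equation gives $P_\ell''''(0)=\Lambda(\Lambda-6)P_\ell(0)$, and we have $(\ell+3)!/(\ell-3)!=\Lambda(\Lambda-2)(\Lambda-6)$. Hence
\[
\chi(\pi/2)=0,\qquad\chi'(\pi/2)^2=\frac{2\Lambda(\Lambda-6)}{\Lambda-2}P_\ell(0)^2\le\frac{4L}\pi .
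\]
Since $W\ge L^2-14$ when $\sin^2\theta\ge2/3$, we conclude that
\[
\sqrt{1-x^2}\,Q_{\ell,3}(x)^2\le\frac{4L}{\pi(L^2-14)},\qquad x^2\le\frac13 .
\]
This gives $\abs{a_3}\le0.198$ and $\abs{b_3}\le0.184$. It follows that $\sigma\le0.059$ and $\abs g\le0.194$.

Now regard $\Theta$ as a function of $(\lambda,\sigma,g)$ on $0\le\sigma\le\lambda$, $\abs g\le0.194$. It increases with $\abs g$. It increases with $\lambda$: indeed $\mu$ decreases, $(\lambda-\sigma)\mu=2-2\tau\mu$, and the $\mu$-derivative of the last term in \eqref{eq:Theta} is at most $1.59g^2/\tau<2\tau$. It also increases with $\sigma$: indeed $\mu$ increases, and the first two terms have $\sigma$-derivative $1/\tau-\tau\mu^2\ge0$. Therefore
\[
\Theta\le\Theta(0.417,\,0.059,\,0.194)<0.99 .
\]
This covers all degrees.
\end{proof}

\section{Proofs of Corollaries \ref{cor:even} and \ref{cor:stability}}\label{sec:corollaries}
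Let $\Pi_k$ be the orthogonal projection of $L^2(\R^k)$ onto $\Lax(\R^k)$.

\begin{proof}[Proof of Corollary \ref{cor:even}]
On spherical harmonics of degree $n$ on $\Sph^3$, the operator $\Pi_4$ projects onto the unit zonal harmonic with pole $\one/2$. The coordinate-wise even part of this harmonic vanishes for odd $n$. For even $n$, by \eqref{eq:zonal}, its squared norm is
\[
\frac1{16}\sum_{\varepsilon\in\{-1,1\}^4}R_n^{(1/2)}\Bigl(\frac{\varepsilon\cdot\one}4\Bigr)=\frac18\Bigl(1+\frac{4U_n(1/2)+3U_n(0)}{n+1}\Bigr),
\]
where $U_n(\cos\theta)=\sin((n+1)\theta)/\sin\theta$. For $n=2,4,6,8,10$, the values are $0,\frac1{10},\frac17,\frac16,\frac1{22}$. For $n\ge12$, the value is at most $5/26$, because $\abs{U_n(1/2)},\abs{U_n(0)}\le1$. Hence
\[
\dist(f,\Lax(\R^4))^2\ge\frac{21}{26}\dist(f,\Lrad(\R^4))^2,\qquad f\in\Leven(\R^4).
\]
Theorem \ref{thm:main} now gives the constant $\frac58\cdot\frac{21}{26}=\frac{105}{208}$.
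\end{proof}

For the rest of the paper, let $\norm u=1$ and write
\[
\delta=1-4\Str u^8,\qquad D=\dist(u,G)^2,\qquad\Psi_k=\Pi_ku^{\otimes k},\qquad p_k=\norm{\Psi_k}^2 .
\]
Then $1-D$ is the supremum of $\abs{\ip ug}^2$ over unit vectors $g\in G$. We will compare $\delta$ with $p_4/p_3$, then $p_4/p_3$ with $p_{k+1}/p_k$, and finally $p_{k+1}/p_k$ with $D$.

\begin{proposition}\label{prop:p3}
We have $p_3-p_4\le\frac58\delta$.
\end{proposition}
\begin{proof}
Since $p_3=\norm{\Rot_{v_4}u^{\otimes4}}^2$, we have $p_3-p_4=\sum_{\ell\ge3}\int\abs{c_0^\ell}^2$. By \eqref{eq:constraint} and \eqref{eq:expansion}, it suffices to show that
\[
\abs{a\cdot c}^2+\tfrac85\abs{d\cdot c}^2\le\abs c^2
\]
for admissible $c$ of degree $\ell\ge3$. By \eqref{eq:bernstein} we have $b_0<1/2$, so $\frac85\abs d^2<1$. This settles odd $\ell$.

For even $\ell$ we have $a\cdot d=a_0$. The Gram matrix of $a$ and $\sqrt{8/5}\,d$ is therefore at most the identity if
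\[
3(1-\lambda_\ell)(1-2b_0)\ge8a_0^2 .
\]
This holds for $\ell=4,6,8$, where $(\lambda_\ell,a_0,b_0)$ equals
\[
\bigl(\tfrac7{12},-\tfrac7{18},\tfrac1{81}\bigr),\qquad\bigl(\tfrac18,\tfrac29,\tfrac{47}{243}\bigr),\qquad\bigl(\tfrac{33}{64},\tfrac{11}{72},-\tfrac{199}{729}\bigr).
\]
It also holds for $\ell\ge10$, where \eqref{eq:bernstein} gives $\lambda_\ell\le1/2$, $b_0\le0.26$, and $a_0^2\le0.075$.
\end{proof}

\begin{proposition}\label{prop:ratio}
For every $k\ge4$, we have $p_k>0$ and
\begin{equation}\label{eq:ratio}
1-\frac{p_4}{p_3}\ge\frac38\cdot\frac{(k+1)^2}{k(k-1)}\Bigl(1-\frac{(k+1)(k-2)}{k(k-3)}(1-D)\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
We begin with a resolution of the identity of the kind familiar for coherent states. For $\alpha>0$ and $x_0,t,\xi\in\R$, consider the unit Gaussians
\[
g(x)=(\alpha/\pi)^{1/4}e^{-\alpha(x-x_0)^2/2+itx^2+i\xi x}.
\]
We claim that
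\begin{equation}\label{eq:resolution}
p_k=\frac{k(k-3)}{8\pi^2}\int\abs{\ip ug}^{2k}\,dt\,d\xi\,dx_0\,\frac{d\alpha}{\alpha^2}.
\end{equation}
Let $S=\sum_ix_i$, $E=\abs x^2$, and $r^2=E-S^2/k$. Lebesgue measure on $\R^k$ pushes forward to $J\,dS\,dE$, where
\[
J=\frac{\pi^{(k-1)/2}}{\sqrt k\,\Gamma((k-1)/2)}r^{k-3}.
\]
Since $\ip ug^k=\ip{\Psi_k}{g^{\otimes k}}$, Plancherel's theorem in $(S,E)$ gives
\[
\int\abs{\ip ug}^{2k}\,dt\,d\xi=4\pi^2\int\abs{\Psi_k}^2\Bigl(\frac\alpha\pi\Bigr)^{k/2}e^{-\alpha r^2-\alpha k(x_0-S/k)^2}J^2\,dS\,dE .
\]
Integration in $x_0$ contributes $\sqrt{\pi/(\alpha k)}$. The remaining integral in $\alpha$ is
\[
\int_0^\infty\alpha^{(k-5)/2}e^{-\alpha r^2}\,d\alpha=\Gamma\bigl(\tfrac{k-3}2\bigr)r^{3-k},
\]
and \eqref{eq:resolution} follows. In particular $p_k>0$, and
\begin{equation}\label{eq:top}
\frac{p_{k+1}}{p_k}\le\frac{(k+1)(k-2)}{k(k-3)}(1-D).
\end{equation}

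Next we compare consecutive ratios. Write $R_j=R_j^{((k-3)/2)}(-1/k)$. By \eqref{eq:recurrence},
\begin{gather*}
R_1=R_2=-\frac1k,\qquad R_3=\frac{3k+2}{k^3},\qquad R_4=\frac{3k^2-6k-8}{k^4},\\
R_5+\frac{R_4}k=-\frac{4(3k-4)(k+1)}{k^5}.
\end{gather*}
For $j\ge4$, the bound \eqref{eq:energy} then gives
\[
R_3^2-R_j^2\ge\frac{16(k+1)(k-2)(3k^2-8k+6)}{k^8(k-1)}>0 .
\]
Thus $R_j\le R_3$ for all $j\ge1$.

Expand $F=\Psi_k\otimes u$ in spherical harmonics on the unit sphere $\Sph^{k-1}$ of $\one^\perp\subset\R^{k+1}$. Its component $F_0$ is $\Psi_{k+1}$. Every component $F_j$ is zonal, with pole along the projection of the last coordinate vector. The transposition $T$ of $x_k$ and $x_{k+1}$ moves this pole to a point whose inner product with it is $-1/k$. Let $\Xi=\int\Psi_k\overline{u(x_k)}\,dx_k$. As in \eqref{eq:swap}, and by \eqref{eq:zonal}, we get
\[
\norm\Xi^2=\ip F{F\circ T}=\sum_jR_j\norm{F_j}^2\le p_{k+1}+R_3(p_k-p_{k+1}).
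\]
On the other hand, $\Xi\in\Lax(\R^{k-1})$, so
\[
p_k=\ip\Xi{u^{\otimes(k-1)}}=\ip\Xi{\Psi_{k-1}}\le\norm\Xi\sqrt{p_{k-1}} .
\]
Combining the last two displays, we obtain
\[
1-\frac{p_k}{p_{k-1}}\ge(1-R_3)\Bigl(1-\frac{p_{k+1}}{p_k}\Bigr)=\frac{(k+1)^2(k-2)}{k^3}\Bigl(1-\frac{p_{k+1}}{p_k}\Bigr).
\]
Finally,
\[
\prod_{j=4}^k\frac{(j+1)^2(j-2)}{j^3}=\frac38\cdot\frac{(k+1)^2}{k(k-1)},
\]
so iteration and \eqref{eq:top} give \eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stability}]
Suppose that $\delta<5D/11$. Theorem \ref{thm:main} says that $p_4\ge1-\frac85\delta$, and the right-hand side is positive. With Proposition \ref{prop:p3}, this gives
\[
1-\frac{p_4}{p_3}=\frac{p_3-p_4}{p_4+(p_3-p_4)}\le\frac{25\delta}{40-39\delta}<\frac{25D}{88-39D}.
\]
On the other hand, \eqref{eq:ratio} with $k\to\infty$ and with $k=9$ gives
\[
1-\frac{p_4}{p_3}\ge\max\Bigl\{\frac{3D}8,\ \frac{25(35D-8)}{1296}\Bigr\}.
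\]
The first entry is at least $25D/(88-39D)$ on $[0,1/2]$. The second exceeds this convex function at $D=1/2$ and $D=1$, and hence on $[1/2,1]$. This contradiction proves $c_*\ge5/11$.

For the upper bound, take $u(x)=xg_0(x)$. By \eqref{eq:weights},
\[
\delta=\frac14+\frac5{12}\cdot\frac9{20}=\frac7{16}.
\]
The supremum of $\abs{\ip ug}^2$ over unit Gaussians $g$ is known to be $3\sqrt3/(4e)$; see \cite[Lemma 2.7]{Cha}. Thus $D=1-3\sqrt3/(4e)$, and $c_*\le\delta/D$ is the stated bound.
\end{proof}

\end{document}
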